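\documentclass[12pt,english,a4paper]{smfart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\A{\mathbf{A}}
\newcommand\E{\mathbf{E}}
\newcommand\G{\mathcal{G}}
\newcommand\cA{\mathcal{A}}
\renewcommand\O{\mathcal{O}}
\newcommand\Zp{{\Z_p}}
\newcommand\Qp{{\Q_p}}
\newcommand\Qpbar{\overline{\Q}_p}
\newcommand\At{\widetilde{\mathbf{A}}}
\newcommand\Et{\widetilde{\mathbf{E}}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\la{\mathrm{la}}

\numberwithin{equation}{section}

\title{Overconvergent lifts of the field of norms for all totally ramified $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\infty/K$ be a totally ramified $\Zp$-extension of a $p$-adic field. By a structure theorem of Poyeton, the locally analytic vectors of the period ring $\At_K^\dagger$ either are all constant or form the perfection of a ring of overconvergent series in one variable. The second case occurs exactly when the field of norms has an overconvergent lift.

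We give a short and elementary proof of a stronger statement: the second case always occurs. The proof works for every $p$ and every totally ramified $p$-adic Lie extension of dimension $1$. It shows again that Poyeton's claim of non-existence in the anticyclotomic case is incorrect, as Wei recently found. We also deduce Kedlaya's conjecture, in Poyeton's formulation, for all these extensions.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\Qp$, with residue field of cardinality $q$, and let $K_\infty/K$ be an infinite totally ramified $p$-adic Lie extension with group $\Gamma_K$. Its field of norms $\E_K$ is a local field of characteristic $p$ on which $\Gamma_K$ acts. In the cyclotomic case, this action and the Frobenius lift together to a ring of Laurent series in characteristic $0$. This is the basis of Fontaine's theory of $(\phi,\Gamma)$-modules \cite{Fon90} and of its overconvergent refinement by Cherbonnier and Colmez \cite{CC98}.

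Two ways of extending this theory to other towers have been studied. The first is to look for a lift of $\E_K$ directly. Berger \cite{Ber14} showed that if the Frobenius is required to be a power series, then there are strong restrictions, which exclude the anticyclotomic extension of $\Q_{p^2}$. The second is to start from the ring $\At_K^\dagger$ of overconvergent Witt vectors over the completed perfection $\Et_K$ of $\E_K$, and to take its locally analytic vectors, in the spirit of \cite{Ber16}. Kedlaya \cite{Ked13} conjectured that every Galois representation has enough such vectors. Their theory in characteristic $p$ and in mixed characteristic has been developed by Berger and Rozensztajn \cite{BR22} and by Porat \cite{Por24}.

Poyeton \cite{Poy24} linked the two approaches for $\Zp$-extensions, with $p$ odd. His structure theorem \cite[Thm.~0.1]{Poy24} says that $(\At_K^\dagger)^{\la}$ is either $\O_K$ or the perfection of a ring of overconvergent series in one variable. By \cite[Thm.~0.2]{Poy24}, the second case is equivalent to the existence of an overconvergent lift of $\E_K$. He then asserted that the anticyclotomic extension has no such lift, and that it therefore contradicts Kedlaya's conjecture \cite[Thm.~0.3]{Poy24}. This third theorem is false. Wei \cite[Thm.~D and \S 7.4]{Wei26} has recently constructed an overconvergent lift for the anticyclotomic extension of $\Q_{p^2}$ and located the gaps in Poyeton's argument. His construction is specific to that tower.

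In this paper we prove the structure theorem by showing directly that its first case never occurs. Let $\cA_K^\dagger$ be the ring of Laurent series with coefficients in $\O_K$ which converge on some annulus $r\leq|T|<1$. The prime $p$ is arbitrary.

\begin{theo}
\label{theo main}
Let $K_\infty/K$ be a totally ramified $\Zp$-extension, or more generally a totally ramified $p$-adic Lie extension of dimension $1$. There exists $v\in\At_K^\dagger$, lifting a uniformizer of $\E_K$, such that:
\begin{enumerate}
\item the map $f\mapsto f(v)$ identifies $\cA_K^\dagger$ with a subring $\A_K^\dagger$ of $\At_K^\dagger$ which is stable under $\phi_q$ and $\Gamma_K$;
\item $(\At_K^\dagger)^{\la}=\bigcup_{n\geq0}\phi_q^{-n}(\A_K^\dagger)$.
\end{enumerate}
\end{theo}

\begin{coro}
\label{coro main}
The field of norms of every such extension has an overconvergent lift, with coefficients in $\O_K$.
\end{coro}

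These statements contain theorems 0.1 and 0.2 of \cite{Poy24}, since both sides of the equivalence in the latter are now true. They also give another proof that the anticyclotomic lift exists. The corollary does not extend to dimension $2$, by Yuan's theorem on the false Tate curve extension \cite{Yua26}.

The same method settles the remaining claim of \cite{Poy24}, that the anticyclotomic extension is a counterexample to Kedlaya's conjecture. This was left undecided in \cite[\S 1.4]{Wei26}, and it is also false.

\begin{theo}
\label{theo intro Kedlaya}
Kedlaya's conjecture, as formulated in \cite[Conj.~3.10]{Poy24}, holds for every extension as in theorem \ref{theo main}.
\end{theo}

The proof of theorem \ref{theo main} rests on one estimate in characteristic $p$. For a suitable $g\in\Gamma_K$ and some $\delta<1$, the operator $g-1$ multiplies norms by at most $\delta$ on $\E_K$, while on $\Et_K/\E_K$ it is bijective and multiplies norms by at least $\delta^{3/4}$. Because of this gap, we can lift any element of $\E_K$ to a locally analytic vector, one Witt coordinate at a time. We take for $v$ a lift of a uniformizer.

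The only inputs are the field of norms, Sen's theorem on ramification breaks, and the usual norms on Witt vectors. We do not need the theorem of Berger and Rozensztajn, the comparison with rings in which $p$ is inverted, Hensel's lemma or the implicit function theorem, which all enter the proof in \cite{Poy24}. Nor do we need the Gross--Hopkins period map and the quasi-canonical liftings used in \cite{Wei26}.

Several ideas come from earlier work. Inverting $g-1$ on a complement of a decompleted subfield goes back to Tate \cite{Tat67}, and to \cite{CC98} for the cyclotomic field of norms. Porat \cite{Por24} observed that locally analytic vectors lift from characteristic $p$ when the first derived functor vanishes. He proved this vanishing under Tate--Sen axioms, and suggested using locally analytic vectors to lift fields of norms. Corollary \ref{coro solve} and proposition \ref{prop lift} are an explicit form of this mechanism. The way we solve the recurrence in corollary \ref{coro solve} is Perron's classical method from hyperbolic dynamics. Once $v$ has been found, we expand in powers of $v$ and use $\phi_q$ to improve analyticity, as in \cite[\S 6]{Poy24}. The new point is that the required estimate holds in every tower of dimension $1$, and follows from the identity $(g-1)^p=g^p-1$.

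\section*{Structure of the paper}
Section 1 fixes the rings and the notion of locally analytic vector. Section 2 proves the estimate in characteristic $p$, and section 3 uses it to lift elements of $\E_K$. Theorem \ref{theo main} and corollary \ref{coro main} are proved in section 4. Section 5, on which they do not depend, treats Kedlaya's conjecture.

\section*{Notations}
We write $\pi$ for a uniformizer of $K$, $v_\pi$ for the normalized valuation, $k_K$ for the residue field and $e$ for the absolute ramification index. The extension $K_\infty/K$ is as in theorem \ref{theo main}. We put $\G_K=\Gal(\Qpbar/K)$ and $H_K=\Gal(\Qpbar/K_\infty)$. A subscript $K$ on a period ring denotes its $H_K$-invariants. Vectors and matrices carry the maximum norm, and quotients carry the quotient norm.

\section{Rings of periods and locally analytic vectors}

This section contains only definitions and standard facts.

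\subsection{Overconvergent Witt vectors}
Let $\Et$ be the tilt of $\mathbf{C}_p$, with its absolute value $|\cdot|$, and let $\At=\O_K\otimes_{W(k_K)}W(\Et)$. Each $x\in\At$ has a unique expansion $\sum_{n\geq0}\pi^n[x_n]$. The group $\G_K$ and the $\O_K$-linear Frobenius $\phi_q$ act on each coordinate $x_n$. The \emph{weak topology} is that of convergence of each coordinate; it makes $\At$ a complete topological ring.

For $0<\epsilon<1$ we put
\[ |x|_\epsilon=\sup_{n\geq 0}\epsilon^n|x_n|\in[0,+\infty],\qquad
\At^\epsilon=\{x\in\At:\epsilon^n|x_n|\to0\},\qquad
\At^\dagger=\bigcup_\epsilon\At^\epsilon .\]
The function $|\cdot|_\epsilon$ is ultrametric and submultiplicative. The ring $\At^\epsilon$ is complete for it, and the Teichmüller map and the action of $\G_K$ on $\At^\epsilon$ are continuous (see \cite[\S 5]{Col08} and \cite[\S 1.4]{FF18}). In \cite{Poy24}, this ring is written $\At^{(0,\rho]}$, where $\epsilon=p^{-1/(e\rho)}$.

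It is clear from the definition that $|\cdot|_\epsilon$ is $\G_K$-invariant and nondecreasing in $\epsilon$, that its closed balls are weakly closed, and that
\begin{equation}
\label{eq norms}
|x_0|\leq|x|_\epsilon,\qquad |\pi x|_\epsilon=\epsilon|x|_\epsilon,\qquad |\phi_q(x)|_{\epsilon^q}=|x|_\epsilon^q .
\end{equation}
We have $x\in\At^\dagger$ if and only if $|x|_\epsilon<\infty$ for some $\epsilon$. If $x\in\pi\At^\dagger$, then $|x|_\epsilon\to0$ as $\epsilon\to0$. Hence every element of $\At^\dagger$ which is nonzero modulo $\pi$ is a unit.

\subsection{Locally analytic vectors}
Let $\Gamma$ be a compact $p$-adic Lie group of dimension $1$. Suppose that it acts continuously and isometrically on an abelian group $M$ with an ultrametric norm, for which multiplication by $p$ has norm $\theta<1$. Let $g$ be a topological generator of an open subgroup of $\Gamma$ isomorphic to $\Zp$.

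\begin{defi}
An element $x\in M$ is \emph{locally analytic} if $|(g-1)^kx|=O(c^k)$ for some $c<1$. We write $M^{\la}$ for the group of these elements, and $(\At_K^\dagger)^{\la}=\bigcup_\epsilon(\At_K^\epsilon)^{\la}$.
\end{defi}

The $(g-1)^kx$ are the Mahler coefficients of $a\mapsto g^a(x)$. By the next lemma, this is therefore the notion used in \cite[\S 2]{Por24} and \cite[\S 2]{Poy24}.

\begin{lemm}
\label{lemm indep}
We have $|(g^a-1)^kx|\leq|(g-1)^kx|$ for all $a\in\Zp$. The group $M^{\la}$ does not depend on $g$, and is stable under $\Gamma$.
\end{lemm}
\begin{proof}
If $a$ is a positive integer, then $g-1$ divides $g^a-1$ in $\Z[g]$, which gives the inequality. The general case follows by continuity. Since $(g-1)^p\equiv g^p-1$ modulo $p\Z[g]$, we also have
\[ |(g-1)^{pk}x|\leq\max_{0\leq j\leq k}\theta^{k-j}|(g^p-1)^jx| . \]
As $|(g-1)^kx|$ is nonincreasing in $k$, the elements $g$ and $g^p$ define the same group $M^{\la}$. Any two open subgroups are commensurable, so $M^{\la}$ is independent of $g$. Replacing $g$ by its conjugates shows that it is stable under $\Gamma$.
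\end{proof}

For $\Delta=g-1$ and any equivariant product, we have $\Delta(xy)=\Delta(x)g(y)+x\Delta(y)$, and therefore
\begin{equation}
\label{eq Leibniz}
\Delta^k(xy)=\sum_{j=0}^k\binom kj\Delta^j(x)\,g^j(\Delta^{k-j}y).
\end{equation}

\section{The field of norms and the operator $g-1$}
\label{section char p}

In this section we choose $g$, and compare the actions of $g-1$ on $\E_K$ and on $\Et_K/\E_K$.

Let $\gamma$ be a topological generator of an open normal subgroup of $\Gamma_K$ isomorphic to $\Zp$, with fixed field $K'$. If $\Gamma_K\simeq\Zp$, we take $K'=K$. We use two classical results.
\begin{itemize}
\item (Sen \cite{Sen72}.) The upper ramification breaks $\nu_0<\nu_1<\cdots$ of $K_\infty/K'$ satisfy $\nu_m=me'+O(1)$, where $e'$ is the absolute ramification index of $K'$.
\item (Wintenberger \cite[\S\S 2.1, 3.3, 4.2, 4.3]{Win83}.) The field of norms is a $\Gamma_K$-stable subfield $\E_K=k_K(\!(u)\!)$ of $\Et_K$, and $\bigcup_m\E_K^{1/p^m}$ is dense in $\Et_K$. The integers $i_m\geq1$ defined by $|\gamma^{p^m}(u)/u-1|=|u|^{i_m}$ are the lower ramification breaks of $K_\infty/K'$, so that $i_m-i_{m-1}=p^m(\nu_m-\nu_{m-1})$.
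\end{itemize}
It follows that $i_m=O(p^m)$, so there is an $m$ with $i_{m+1}\leq(p+\frac14)i_m$. We fix such an $m$ and put
\[ g=\gamma^{p^m},\qquad \Delta=g-1,\qquad \delta=|g(u)/u-1| .\]
Thus $0<\delta<1$ and
\begin{equation}
\label{eq ramif}
\delta^{p+1/4}\leq|g^p(u)/u-1|<1 .
\end{equation}

Let $D=\Delta(u)\frac{d}{du}$. Expanding $g(u^i)=u^i(1+\Delta(u)/u)^i$ for $i\in\Z$ gives
\begin{equation}
\label{eq Taylor}
|\Delta x-Dx|\leq\delta^2|x|\quad\text{and}\quad|\Delta x|\leq\delta|x|\qquad\text{for }x\in\E_K .
\end{equation}
Since $\Delta$ commutes with $x\mapsto x^p$, it has norm at most $\delta^{p^n}$ on $\E_K^{p^n}$ for every $n\in\Z$.

\begin{lemm}
\label{lemm one step}
The operator $\Delta$ is bijective on $\E_K/\E_K^p$, and its inverse has norm at most $\delta^{-5/4}$.
\end{lemm}
\begin{proof}
A nonzero class has a representative $x=\sum_{p\nmid i}c_iu^i$, and the norm of the class is $|x|=|u\frac{dx}{du}|$. We have $\Delta^p=g^p-1$. The first estimate of \eqref{eq Taylor}, written for $g^p$ in place of $g$, and \eqref{eq ramif} therefore give
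\[ |\Delta^px|=|g^p(u)/u-1|\cdot|x|\geq\delta^{p+1/4}|x| .\]
Write $\Delta x=y+z$, where $z\in\E_K^p$ collects the monomials whose exponent is divisible by $p$. Then $|z|\leq\delta|x|$, so
\[ |\Delta^{p-1}z|\leq\delta^{p(p-1)+1}|x|\leq\delta^{p+1}|x|<|\Delta^px| .\]
Hence $|\Delta^px|=|\Delta^{p-1}y|\leq\delta^{p-1}|y|$. The class of $\Delta x$ thus has norm $|y|\geq\delta^{5/4}|x|$.

It remains to prove surjectivity. On $\E_K/\E_K^p$, the operator $\Delta-D$ has norm at most $\delta^2<\delta^{5/4}$, so $D$ satisfies the same lower bound as $\Delta$. Now $D$ is $\E_K^p$-linear, and $\E_K/\E_K^p$ has finite dimension over $\E_K^p$. So $D$ is bijective, and $D^{-1}(\Delta-D)$ has norm at most $\delta^{3/4}<1$. Therefore $\Delta=D\,(1+D^{-1}(\Delta-D))$ is bijective.
\end{proof}

\begin{prop}
\label{prop gap}
The operator $\Delta$ is bijective on $\Et_K/\E_K$, and its inverse has norm at most $\delta^{-3/4}$.
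\end{prop}
\begin{proof}
Let $Q_n=\E_K^{1/p^n}/\E_K$ and $\delta_n=\delta^{1/p^n}$. The operator $\Delta$ has norm at most $\delta_n$ on $Q_n$. Taking $p^n$-th roots in lemma \ref{lemm one step}, we see that it is bijective on $Q_n/Q_{n-1}$, with inverse of norm at most $\delta_n^{-5/4}$. In particular it is bijective on each $Q_n$. We show by induction that its inverse on $Q_n$ has norm at most
\[ C_n=\delta_1^{-1}(\delta_1\cdots\delta_n)^{-1/4} .\]
This holds for $n=1$. Let $n\geq2$ and $y\in Q_n$. Quotient norms are attained, by deleting monomials, so there is $x\in Q_n$ with $y-\Delta x\in Q_{n-1}$ and $|x|\leq\delta_n^{-5/4}|y|\leq C_n|y|$. Then $|y-\Delta x|\leq\delta_n^{-1/4}|y|$. Hence $\Delta^{-1}y=x+\Delta^{-1}(y-\Delta x)$ has norm at most $C_n|y|$.

Since $\frac1p+\frac1{4(p-1)}\leq\frac34$, we have $C_n\leq\delta^{-3/4}$ for all $n$. The union of the $Q_n$ is dense in the complete space $\Et_K/\E_K$, so $\Delta^{-1}$ extends to it by continuity.
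\end{proof}

For a sequence $z=(z_k)_{k\geq0}$ in $\Et_K$ or in $\Et_K/\E_K$, we put
\[ \|z\|=\sup_k\delta^{-k}|z_k|,\qquad(\partial z)_k=z_{k+1}-\Delta z_k .\]
Note that $\|\partial z\|\leq\|z\|$, and that $\partial z=0$ means that $z_k=\Delta^kz_0$ for all $k$. The first item below is a form of the theorem of Berger and Rozensztajn \cite{BR22} in dimension $1$.

\begin{coro}
\label{coro solve}
\begin{enumerate}
\item If $x\in\Et_K$ and $\delta^{-k}|\Delta^kx|$ is bounded on an infinite set of integers $k$, then $x\in\E_K$.
\item For every sequence $b$ in $\Et_K$ with $\|b\|<\infty$, there is a sequence $z$ in $\Et_K$ such that $\partial z=b$ and $\|z\|\leq\delta^{-2}\|b\|$.
\end{enumerate}
\end{coro}
\begin{proof}
The class of $x$ in $\Et_K/\E_K$ has norm at most $\delta^{-3k/4}|\Delta^kx|$ for every $k$. This proves the first item.

For the second, we first work in $\Et_K/\E_K$. In the series
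\[ \overline z_k=-\sum_{j\geq0}\Delta^{-j-1}b_{k+j}, \]
the $j$-th term has norm at most $\delta^{k-3/4+j/4}\|b\|$. So the series converges, and $\partial\overline z=b$ modulo $\E_K$. Lift $\overline z$ to a sequence $z'$ in $\Et_K$ with $\|z'\|\leq\delta^{-1}\|b\|$. Then $b'=b-\partial z'$ is a sequence in $\E_K$, and $\|b'\|\leq\delta^{-1}\|b\|$.

Now define a sequence in $\E_K$ by $z''_0=0$ and $z''_{k+1}=\Delta z''_k+b'_k$. By \eqref{eq Taylor} and induction, $|z''_k|\leq\delta^{k-1}\|b'\|$. We take $z=z'+z''$.
\end{proof}

\section{Lifting locally analytic vectors to characteristic $0$}
\label{section lift}

We now lift the elements of $\E_K$. Theorem \ref{theo main} needs only the case $d=1$, $U=1$ of the following proposition. The matrix $U$ is there for section \ref{section Kedlaya}.

\begin{prop}
\label{prop lift}
Let $U\in1+\pi\mathrm{M}_d(\At_K^\dagger)$, and put $\Delta_U(y)=Ug(y)-y$ for $y\in(\At_K)^d$. There is an $\epsilon_0$ such that every $x\in(\E_K)^d$ has a lift $\widehat x\in(\At_K)^d$ with
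\[ |\Delta_U^k\widehat x|_{\epsilon_0}\leq\delta^k|x|\quad\text{for all }k\geq0 .\]
\end{prop}
\begin{proof}
Choose $\eta\in\,]0,1[$ with $|U|_\eta\leq1$. For a sequence $y$ in $(\At_K)^d$, put $\|y\|_\eta=\sup_k\delta^{-k}|y_k|_\eta$ and $(\partial_Uy)_k=y_{k+1}-\Delta_Uy_k$. Then $\|\partial_Uy\|_\eta\leq\|y\|_\eta$, and $\partial_U$ reduces to $\partial$ modulo $\pi$.

We construct sequences $z^{(0)},z^{(1)},\dots$ in $(\Et_K)^d$ such that
\[ \eta^n\|z^{(n)}\|\leq\delta^{-2n}|x|\quad\text{and}\quad\partial_U\Big(\sum_{j=0}^n\pi^j[z^{(j)}]\Big)\equiv0\bmod\pi^{n+1}, \]
where Teichmüller lifts are taken entry by entry. By \eqref{eq Taylor}, we can start with $z^{(0)}_k=\Delta^kx$. Suppose that $z^{(0)},\dots,z^{(n-1)}$ are known, and write
\[ \partial_U\Big(\sum_{j=0}^{n-1}\pi^j[z^{(j)}]\Big)\equiv\pi^n[b]\bmod\pi^{n+1} .\]
The left-hand side has $\|\cdot\|_\eta\leq\delta^{-2(n-1)}|x|$, and $b$ is its $n$-th coordinate. Hence $\eta^n\|b\|\leq\delta^{-2(n-1)}|x|$. Corollary \ref{coro solve} gives $z^{(n)}$ with $\partial z^{(n)}=-b$ and $\|z^{(n)}\|\leq\delta^{-2}\|b\|$, which has both required properties.

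The sequence $y=\sum_{n\geq0}\pi^n[z^{(n)}]$ satisfies $\partial_Uy=0$, so $y_k=\Delta_U^ky_0$. Moreover $\|y\|_{\epsilon_0}\leq|x|$ for $\epsilon_0=\delta^2\eta$. We take $\widehat x=y_0$.
\end{proof}

\section{The structure theorem and overconvergent lifts}

In this section we lift $u$ and describe all locally analytic vectors as series in the lift. For $y\in\At_K$, put
\[ N_\epsilon(y)=\sup_{k\geq0}\delta^{-k}|\Delta^ky|_\epsilon\in[0,+\infty] .\]
This function is ultrametric and nondecreasing in $\epsilon$, and its closed balls are weakly closed. It is submultiplicative by \eqref{eq Leibniz}.

Proposition \ref{prop lift}, with $U=1$, gives an $\epsilon_0$ and lifts $v$ of $u$ and $w$ of $u^{-1}$ such that $N_{\epsilon_0}(v)\leq|u|$ and $N_{\epsilon_0}(w)\leq|u|^{-1}$. The element $1-vw$ is divisible by $\pi$ and has $N_{\epsilon_0}\leq1$. So $v^{-1}=w\sum_{n\geq0}(1-vw)^n$ satisfies $N_{\epsilon_0}(v^{-1})\leq|u|^{-1}$. For $x=\sum c_iu^i\in\E_K$, the lift $s(x)=\sum[c_i]v^i$ therefore satisfies
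\begin{equation}
\label{eq section}
|s(x)|_\epsilon\leq N_\epsilon(s(x))\leq|x|\quad\text{for all }\epsilon\leq\epsilon_0 .
\end{equation}

Let $\cA_K$ be the $\pi$-adic completion of $\O_K[\![T]\!][1/T]$. Since $v$ is a unit whose powers tend weakly to $0$, we have a ring homomorphism $f\mapsto f(v)$ from $\cA_K$ to $\At_K$. It is injective, because it is injective modulo $\pi$. For $f=\sum a_iT^i\in\cA_K$, put $|f|_\epsilon=\sup_i\epsilon^{v_\pi(a_i)}|u|^i$. Then $\cA_K^\dagger$ is the set of those $f$ for which some $|f|_\epsilon$ is finite.

Write $a_i=\sum_n\pi^n[c_{n,i}]$ with $c_{n,i}\in k_K$, and let $x_n=\sum_ic_{n,i}u^i$. This gives a bijection between $\cA_K$ and the set of sequences $(x_n)_{n\geq 0}$ in $\E_K$, under which
\begin{equation}
\label{eq expansion}
f(v)=\sum_{n\geq0}\pi^ns(x_n),\qquad|f|_\epsilon=\sup_n\epsilon^n|x_n| .
\end{equation}

\begin{prop}
\label{prop radius}
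Let $\epsilon\leq\epsilon_0$ and $y\in\At_K$. Then $N_\epsilon(y)<\infty$ if and only if $y=f(v)$ for some $f\in\cA_K$ with $|f|_\epsilon<\infty$. In that case $|f|_\epsilon=|y|_\epsilon=N_\epsilon(y)$.
\end{prop}
\begin{proof}
By \eqref{eq section} and \eqref{eq expansion}, we have $|f(v)|_\epsilon\leq N_\epsilon(f(v))\leq|f|_\epsilon$.

Conversely, suppose that $N_\epsilon(y)<\infty$, and put $y_0=y$. Given $y_n$ with $N_\epsilon(y_n)<\infty$, its reduction $x_n$ modulo $\pi$ lies in $\E_K$, by the first item of corollary \ref{coro solve}. We put $y_{n+1}=(y_n-s(x_n))/\pi$. Then $N_\epsilon(y_{n+1})<\infty$. Since $|s(x_n)|_\epsilon\leq|x_n|\leq|y_n|_\epsilon$, we also have $\epsilon|y_{n+1}|_\epsilon\leq|y_n|_\epsilon$. We obtain $y=\sum\pi^ns(x_n)$ with $\epsilon^n|x_n|\leq|y|_\epsilon$ for all $n$. Thus $y=f(v)$ with $|f|_\epsilon\leq|y|_\epsilon$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo main}]
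By proposition \ref{prop radius}, the image of $\cA_K^\dagger$ under $f\mapsto f(v)$ is
\[ \A_K^\dagger=\{y\in\At_K^\dagger:\ |\Delta^ky|_\epsilon=O(\delta^k)\text{ for some }\epsilon\} .\]
If $\sigma\in\Gamma_K$, then $\sigma^{-1}g\sigma=g^a$ for some $a\in\Zp$. For $y\in\At_K^\epsilon$, lemma \ref{lemm indep} gives
\[ |\Delta^k\sigma(y)|_\epsilon=|(g^a-1)^ky|_\epsilon\leq|\Delta^ky|_\epsilon .\]
So $\A_K^\dagger$ is stable under $\Gamma_K$. By \eqref{eq norms}, for every $n\in\Z$ we have
\[ |\Delta^k\phi_q^n(y)|_{\epsilon^{q^n}}=|\Delta^ky|_\epsilon^{q^n} .\]
Taking $n=1$ shows that $\A_K^\dagger$ is stable under $\phi_q$. Taking $n\leq0$ shows that $\phi_q^{n}(\A_K^\dagger)\subset(\At_K^\dagger)^{\la}$. Finally, if $|\Delta^ky|_\epsilon=O(c^k)$ with $c<1$, then $\phi_q^n(y)\in\A_K^\dagger$ as soon as $c^{q^n}\leq\delta$.
\end{proof}

Following \cite{Ber14} and \cite[\S 5]{Poy24}, a \emph{lift of the field of norms} with coefficients in $\O_K$ consists of series $P$ and $(F_\sigma)_{\sigma\in\Gamma_K}$ in $\cA_K$ such that
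\[ \overline P(u)=u^q,\qquad\overline F_\sigma(u)=\sigma(u),\qquad F_\sigma\circ P=P\circ F_\sigma,\qquad F_\sigma\circ F_\tau=F_{\tau\sigma}, \]
where a bar denotes reduction modulo $\pi$. It is \emph{overconvergent} if $|P|_\epsilon\leq1$ for some $\epsilon$. Since $P\equiv T^q$ modulo $\pi$, this amounts to $P\in\cA_K^\dagger$.

\begin{proof}[Proof of corollary \ref{coro main}]
Define $P$ and $F_\sigma$ in $\cA_K^\dagger$ by $P(v)=\phi_q(v)$ and $F_\sigma(v)=\sigma(v)$. They have the required reductions. The maps $\phi_q$ and $\sigma$ are weakly continuous homomorphisms of $\O_K$-algebras, so they send $f(v)$ to $(f\circ P)(v)$ and to $(f\circ F_\sigma)(v)$ respectively. The last two identities then express that $\phi_q(\sigma(v))=\sigma(\phi_q(v))$ and $\tau(\sigma(v))=(\tau\sigma)(v)$.
\end{proof}

\begin{rema}
In \cite[\S 6]{Poy24}, the structure theorem is also given at a fixed radius, with conventions that differ from those of proposition \ref{prop radius} in two ways. The same proof covers them. Suppose that $\Gamma_K\simeq\Zp$, $\epsilon<\epsilon_0$ and $|p|_\epsilon\leq\delta$.

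First, for a suitable $\lambda$, the $\lambda$-analytic vectors of \cite{Poy24} are those for which $|(\gamma-1)^{p^mk}y|_\epsilon=O(\delta^k)$ as $k$ runs through the powers of $p$. Since $(\gamma-1)^{p^m}\equiv\Delta$ modulo $p\Z[\gamma]$, this condition follows from $N_\epsilon(y)<\infty$. It can also replace $N_\epsilon(y)<\infty$ in the second half of the proof of proposition \ref{prop radius}, because corollary \ref{coro solve} only requires infinitely many $k$. The two conditions are thus equivalent.

Second, $f(v)=\sum\pi^n[t_n]$ lies in $\At^\epsilon$ if and only if $\epsilon^n|x_n|\to0$, that is, if and only if $\epsilon^{v_\pi(a_i)}|u|^i\to0$ as $i\to-\infty$. Sufficiency follows from \eqref{eq section}. For necessity, apply the first $n+1$ steps of the same recursion to $\sum_{j\leq n}\pi^j[t_j]$, with the norm $|\cdot|_{\epsilon_0}$. This gives $\epsilon^n|x_n|\leq\max_{j\leq n}(\epsilon/\epsilon_0)^{n-j}\epsilon^j|t_j|$, which tends to $0$.
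\end{rema}

\section{Kedlaya's conjecture in dimension $1$}
\label{section Kedlaya}

We finally apply proposition \ref{prop lift} to representations. Let $V$ be a free $\Zp$-module of rank $d$ with a continuous action of $\G_K$. We give $\At^\epsilon\otimes_{\Zp}V$ the maximum norm in a basis of $V$.

We need two more known results. The first is overconvergence over perfect rings \cite[\S 8.5]{KL15}: the $\At^\dagger$-module $\At^\dagger\otimes_{\Zp}V$ has a basis fixed by $H_K$. The second is that a locally analytic unit of $\At_K^\epsilon$ has a locally analytic inverse \cite[Lemma~2.15]{Por24}.

\begin{prop}
\label{prop basis}
For every $\epsilon$, the $\At^\epsilon$-module $\At^\epsilon\otimes_{\Zp}V$ has a basis of $H_K$-invariant locally analytic vectors.
\end{prop}
\begin{proof}
Let $L_\infty$ be the compositum of $K_\infty$ and the splitting field of $V/p$. The group $\Gal(L_\infty/K)$ is a $p$-adic Lie group of dimension $1$, with open inertia subgroup. So there is a finite subextension $L$ such that $L_\infty/L$ is a totally ramified $\Zp$-extension and $\G_L$ acts trivially on $V/p$. We apply sections \ref{section char p} and \ref{section lift} to $L_\infty/L$, and write $g$ for the resulting element. We keep the ring $\At$ with its coefficients $\O_K$, which changes nothing in the proof of proposition \ref{prop lift}.

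Take an $H_L$-invariant basis of $\At^\dagger\otimes V$. Its reduction is a basis of $\Et_L\otimes V/p$. After multiplying by the entrywise Teichmüller lift of a matrix in $\mathrm{GL}_d(\Et_L)$, we may assume that this reduction is a basis of $V/p$. In these coordinates, $g$ acts on $(\At^\dagger\otimes V)^{H_L}$ by $y\mapsto Ug(y)$, with $U\in1+\pi\mathrm{M}_d(\At_L^\dagger)$. For small $\epsilon$, the norm in these coordinates is equivalent to the given one. By proposition \ref{prop lift}, each $x\otimes t$ with $x\in\E_L$ and $t\in V/p$ thus lifts to a locally analytic vector of $(\At^\dagger\otimes V)^{H_L}$.

The trace of this lift under the finite group $H=H_K/H_L$ is $H_K$-invariant, and is locally analytic by lemma \ref{lemm indep}. It reduces to $\sum_{\sigma\in H}\sigma(x)\otimes\sigma(t)$. Suppose that an $\Et$-linear form $\ell$ on $\Et\otimes V/p$ kills all these reductions. Since $H$ acts faithfully on $\E_L$ \cite[\S 3.1]{Win83}, linear independence of characters gives $\ell(t)=0$ for all $t$, so $\ell=0$. The reductions therefore span $\Et\otimes V/p$.

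Hence $d$ of the traces form a basis of $\At^\dagger\otimes V$. This proves the proposition for all small $\epsilon$. Applying powers of $\phi_q^{-1}$ and using \eqref{eq norms} gives it for all $\epsilon$.
\end{proof}

Fix $\epsilon$, and write
\[ \widetilde R=\At_K^\epsilon,\qquad R=\widetilde R^{\la},\qquad\widetilde M=(\At^\epsilon\otimes_{\Zp}V)^{H_K},\qquad M=\widetilde M^{\la} .\]
By \eqref{eq Leibniz}, $R$ is a ring and $M$ is an $R$-module. A superscript $\circ$ denotes the unit ball.

\begin{lemm}
\label{lemm dense}
The ring $R$ is dense in $\widetilde R$.
\end{lemm}
\begin{proof}
Let $x\in\E_K$ and $j\geq0$. By \eqref{eq norms} and \eqref{eq section}, for large $n$ the element $\phi_q^{-n}(s(x))^{q^{n-j}}$ lies in $R$ and has $|\cdot|_{\sqrt\epsilon}\leq|x|^{1/q^j}$. It is congruent to $[x^{1/q^j}]$ modulo $\pi^{n-j+1}$, so it tends to $[x^{1/q^j}]$ for $|\cdot|_\epsilon$. These Teichmüller lifts span a dense $\O_K$-submodule of $\widetilde R$.
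\end{proof}

The rings $\At^{\dagger,r}$ of \cite{Poy24} are the unit balls of the rings $\At^\epsilon$. Theorem \ref{theo intro Kedlaya} is therefore the second isomorphism below.

\begin{theo}
The natural maps $\widetilde R\otimes_RM\to\widetilde M$ and $\widetilde R^\circ\otimes_{R^\circ}M^\circ\to\widetilde M^\circ$ are isomorphisms.
\end{theo}
\begin{proof}
Let $(f_i)$ and $(f'_j)$ be bases given by proposition \ref{prop basis} for $V$ and for its dual. Then $\widetilde M=\bigoplus\widetilde Rf_i$. By \eqref{eq Leibniz}, we have $\langle y,f'_j\rangle\in R$ for all $y\in M$. In particular the matrix $B=(\langle f_i,f'_j\rangle)\in\mathrm{GL}_d(\widetilde R)$ has entries in $R$. So does $B^{-1}$, because $\det(B)^{-1}$ is locally analytic. The coordinates of $y\in M$ are $(\langle y,f'_j\rangle)_j\cdot B^{-1}$. Hence $M=\bigoplus Rf_i$, which gives the first isomorphism.

For large $n$, the element $\varpi=\phi_q^{-n}(v)$ is a unit of $R$ of norm less than $1$. Multiplying the $f_i$ by a power of $\varpi$, we may assume that they lie in $M^\circ$. Let $F=\bigoplus R^\circ f_i$ and $\widetilde F=\bigoplus\widetilde R^\circ f_i$. The module $\widetilde F$ is open in $\widetilde M^\circ$ and contains $\varpi^a\widetilde M^\circ$ for some $a$. By lemma \ref{lemm dense}, we have
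\[ M^\circ/F=\widetilde M^\circ/\widetilde F\quad\text{and}\quad R^\circ/\varpi^a=\widetilde R^\circ/\varpi^a .\]
So the maps $\widetilde R^\circ\otimes_{R^\circ}F\to\widetilde F$ and $\widetilde R^\circ\otimes_{R^\circ}(M^\circ/F)\to\widetilde M^\circ/\widetilde F$ are both isomorphisms. The second isomorphism follows by right exactness of the tensor product.
\end{proof}

\begin{rema}
Local analyticity is measured here with one norm $|\cdot|_\epsilon$, as in \cite{Poy24}. Wei \cite[\S 1.4]{Wei26} shows that the conjecture fails, already for a subextension of the cyclotomic tower, if one uses instead the strict notion of locally analytic vector of a Fréchet representation. We make no claim about the conjecture in dimension $2$ or more.
\end{rema}

\end{document}
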